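# Noise at liftoff: nonlinear phase reduction and a four-thirds law for limit cycles with sliding components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase reduction predicts how an oscillator responds to weak coupling and weak noise. For limit cycles that slide along a boundary, the infinitesimal phase response curve (iPRC) is known, and it jumps where the cycle lifts off. We prove a phase reduction for such cycles, in any dimension and for every small Hölder continuous input. Each liftoff adds to the linear response an explicit nonlinear term: the jump of the iPRC times the maximum of the input against a parabola. It follows that white noise of amplitude $\sigma$ shifts the frequency by $\Omega\sigma^{4/3}$, whereas the shift for a smooth cycle is of order $\sigma^2$. We obtain averaged phase equations for noisy networks, valid over stretched-exponentially long times, for hard boundaries, Filippov systems and their regularizations. For hard boundaries we also prove that common noise synchronizes nearby copies at the rate $\Lambda\sigma^{4/3}$. Both constants are explicit in terms of three numbers at each liftoff point and one universal Airy integral. We evaluate the formulas for a planar model and a stick-slip oscillator.

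## 1 Introduction

Many rhythms spend part of each period pressed against a constraint. A foot rests on the ground, a firing rate is held at zero, or a block sticks to a moving belt. Following Wang, Gill, Chiel and Thomas (2021), we call the corresponding orbits *limit cycles with sliding components* (LCSCs). Each sliding component starts at a *landing point* and ends at a *liftoff point*, where the orbit leaves the constraint tangentially.

For smooth cycles, the effects of weak perturbations are well understood. Coupling of strength $\varepsilon$ is described by averaged phase equations on times of order $1/\varepsilon$. White noise of amplitude $\sigma$ shifts the frequency at order $\sigma^2$ (Yoshimura and Arai, 2008; Giacomin et al., 2018). When the iPRC is differentiable, common noise synchronizes identical oscillators at a rate of order $\sigma^2$ (Teramae and Tanaka, 2004).

Phase response theory has been extended to cycles that cross discontinuities transversally (Shirasaka et al., 2017; Park et al., 2018). Wang et al. (2021) found the iPRC of an LCSC, assuming that a sufficiently regular phase function exists. They showed that it can jump at liftoff, and used it formally to study coupled stick-slip oscillators. They left open both the effects beyond first order and the relation to smooth approximating systems. Other deterministic work on sliding cycles treats periodic forcing (Fečkan and Pospíšil, 2013) and the linear stability of synchrony (Dieci and Elia, 2023).

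The closest work on noise is that of Simpson and Kuske (2015). They studied sliding cycles by formal asymptotics and simulation, including a rescaling at the liftoff point. They described the change in the mean period of their relay model as proportional to $\sigma^2$, as in the smooth case.

We show that the leading effect of noise on an LCSC is in general larger. The mechanism is visible in one dimension. Let the height above the constraint obey $dv=as\,ds+dw+dL$, where $s$ is the time from liftoff, $w$ is the input, and $L$ is the least push that keeps $v\ge0$. After the last contact,

$$v(s)=\tfrac12as^2+w(s)-w(0)+K,\qquad K=\max_{r}\{w(0)-w(r)-\tfrac12ar^2\}.$$

The term $K$ is nonnegative, so it does not average out. For $w=\sigma W$, the maximum is attained at $r\sim\sigma^{2/3}$ and has size $\sigma^{4/3}$. This local scaling is classical for queues passing through saturation (Newell, 1968) and for maxima of random walks (Daniels and Skyrme, 1985). Our contribution is to prove that it governs the long-time dynamics of the oscillator. The *value* of the maximum sets the frequency shift, and its *location* sets the synchronization rate.

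In §2 we describe the systems and review the known tools. In §3 we state the main results: a pathwise response formula (Theorem 3.1), phase equations for noisy networks (Theorem 3.2), and the synchronization rate (Theorem 3.4). None of them presupposes an asymptotic phase function. We give applications in §4 and §5, and discuss limitations in §6. Appendix A lists the symbols, and Appendices B–D contain the proofs.

## 2 Limit cycles with sliding components

### 2.1 Hard walls, Filippov systems and regularizations

We consider, in $\mathbb R^d$ with $d\geq 2$,

$$dx=F(x)\,dt+dw+\sum_{i=1}^m n_i\,dL_i, \tag{1}$$

where $w$ is a continuous input. The $i$-th *wall* is the zero set of $v_i(x)=n_i\cdot x-\text{const}$ within an open set $\mathcal U_i$. The unit normal $n_i$ points into the domain, and the sets $\mathcal U_i$ have disjoint closures.

**Definition 2.1.** Fix constants $\lambda_i>0$. The walls have *width* $\delta\ge0$ if each $L_i$ is continuous and nondecreasing, and

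- (W1) $L_i$ increases only when $x\in\mathcal U_i$ and $v_i\le\delta$;
- (W2) $dL_i\ge\lambda_i\,dt$ while $x\in\mathcal U_i$ and $v_i<-\delta$.

A wall is *hard* if $\delta=0$ and the solution satisfies $v_i\ge0$ in $\mathcal U_i$.

Hard walls with $w=0$ give the projected vector field of Wang et al. A Filippov system with field $F$ on $v_i>0$ and $F+n_i$ on $v_i<0$ has width zero. Stiff restoring springs, smooth switching layers and hysteresis bands have positive width. The results apply to every solution satisfying the definition.

**Assumption 2.2.** With hard walls and $w=0$, there is a solution $\gamma$ of minimal period $T$, and there are times $0<p_1<q_1<\dots<p_m<q_m<T$, with the following properties.

1. The orbit lies on wall $i$ for $t\in[p_i,q_i]$. At all other times at which $\gamma(t)\in\overline{\mathcal U_i}$, we have $v_i(\gamma(t))>0$.
2. On $[p_i,q_i)$ we have $-\lambda_i<n_i\cdot F(\gamma)<0$. At liftoff,
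$$n_i\cdot F(\gamma(q_i))=0,\qquad a_i:=n_i\cdot(DF\,F)(\gamma(q_i))>0 .$$
3. The field $F$ is smooth near $\gamma$, except possibly for jumps across finitely many pieces of hyperplanes. The orbit crosses these transversally, away from $\gamma(0)$ and the sliding arcs. The field is smooth up to each side, and (1) is understood there in Filippov's sense.
4. The monodromy matrix $M$, defined below, has the simple eigenvalue $1$. Its other eigenvalues lie in the open unit disc.

A Filippov cycle may also land from one side and leave to the other. We allow this in Theorems 3.1 and 3.2, provided both fields point strictly toward the surface on the closed arc, apart from the quadratic tangency at liftoff. Then $n_i$ and $a_i$ refer to the side of departure.

**Remark 2.3.** Flat walls and normal pushes are no restriction in Theorems 3.2 and 3.4. Suppose that a smooth wall pushes along a smooth transversal field $r$; for a Filippov system, $r$ is the difference of the two fields. Flow-box coordinates for $r$ near the sliding arc flatten the wall and turn $r$ into its normal. By the disc theorem (Palais, 1960), such charts on finitely many disjoint balls, suitably oriented and placed, extend to a diffeomorphism of $\mathbb R^d$. Crossing surfaces are flattened in the same way. By Itô's formula, the form of equation (6) below is preserved.

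### 2.2 Review of the iPRC

Let $P_i=I-n_in_i^\top$. Define a matrix function $Y$ backward from $Y(T)=I$ by

$$Y'=-Y\,DF(\gamma)\ \text{ off the sliding arcs},\qquad Y'=-Y\,DF(\gamma)P_i\ \text{ on }(p_i,q_i).$$

At liftoff, $Y(q_i^-)=Y(q_i^+)P_i$. At landing, $Y$ is continuous. At a crossing time $p$, with normal $n$ and fields $F^-$ before and $F^+$ after,

$$Y(p^-)=Y(p^+)S,\qquad S=I+\frac{(F^+-F^-)n^\top}{n\cdot F^-}.$$

We continue $Y$ slightly past $T$ by the same differential equation. Note that $Yn_i=0$ on $[p_i,q_i)$.

The matrix $Y(t)$ propagates the variational equation from $t$ to $T$. Thus $M=Y(0)$ fixes $F_0:=F(\gamma(0))$. Let $M^\top Z_0=Z_0$ and $Z_0\cdot F_0=1$. Then $Z(t)=Y(t)^\top Z_0$ is the iPRC of Wang et al. We put

$$j_i=Y(q_i^+)n_i,\qquad J_i=Z_0\cdot j_i .$$

At the $i$-th liftoff, $Z$ jumps by $J_in_i$.

### 2.3 Review of Brownian motion with parabolic drift

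Let $W$ be a two-sided standard Brownian motion. Almost surely, $W(s)-s^2/2$ has a unique maximizer $V$, which is symmetric and has all moments (Groeneboom, 1989). The mean of the maximum is

$$\mathfrak m=-\frac{2^{-1/3}}{2\pi \mathrm i}\int_{-\mathrm i\infty}^{\mathrm i\infty}\frac{z\,dz}{\mathrm{Ai}(z)^2}=0.99619\ldots$$

(Daniels and Skyrme, 1985; Janson et al., 2010). Moreover (Groeneboom, 2011; Janson, 2013),

$$\mathbb E V^2=\tfrac23\,\mathfrak m. \tag{2}$$

## 3 Phase reduction beyond linear response

### 3.1 Shape and timing response to rough inputs

Fix a sufficiently small $c>0$, depending only on the unperturbed system. Define the *liftoff functional*

$$K_i(w)=\max_{|s|\le c}\Big\{n_i\cdot\big(w(q_i)-w(q_i+s)\big)-\tfrac12a_is^2\Big\}. \tag{3}$$

**Theorem 3.1.** *Let Assumption 2.2 hold, and fix $H\in(0,1]$. Let $\rho$ be small and $|t-T|\le c$. Suppose that $x$ solves (1) on $[0,t]$ with*

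$$|x(0)-\gamma(0)|\le\rho,\qquad |w(s)-w(s')|\le\rho|s-s'|^H,\qquad \delta\le\rho^{1+H}.$$

*Then $y=x-\gamma$ is $O(\rho)$ on $[0,t]$, each $K_i(w)$ is $O(\rho^{2/(2-H)})$, and*

$$Y(t)y(t)=My(0)+\int_0^tY\,dw+\sum_i j_iK_i(w)+O(\rho^{1+H}). \tag{4}$$

*In particular, the phase advance is*

$$Z(t)\cdot y(t)-Z_0\cdot y(0)=\int_0^tZ\cdot dw+\sum_iJ_iK_i(w)+O(\rho^{1+H}). \tag{5}$$

*The constants depend only on the unperturbed system and on $H$.*

The integrals are defined by integration by parts. For Lipschitz inputs ($H=1$), formula (5) validates the iPRC with a quadratic error. For $0<H<1$ we have $2/(2-H)<1+H$, so the scale of the liftoff term exceeds the error. This scale is attained: by self-similarity, $K_i$ has order $\sigma^{2/(2-H)}$ in law when $w$ is $\sigma$ times a fractional Brownian motion of index $H$.

### 3.2 Weak noise and weak coupling

Consider a fixed number $N$ of oscillators, each satisfying Assumption 2.2 with the same period $T$:

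$$dx_j=\big[F_j(x_j)+\varepsilon G_j(x_1,\dots,x_N)+\sigma^2A_j(x_j)\big]dt+\sigma B_j(x_j)\,dW_j+\sum_in_{ji}\,dL_{ji}. \tag{6}$$

The $G_j$ are bounded and Lipschitz, and $A_j,B_j$ are bounded and smooth. The term $A_j$ accommodates both the Itô and Stratonovich conventions. The $W_j$ are Brownian motions for a common filtration, with arbitrary correlations between oscillators. The noise may be degenerate.

For each oscillator, omitting the index $j$, set

$$b_i=|B(\gamma(q_i))^\top n_i|,\qquad \boxed{\ \Omega=\frac{\mathfrak m}{T}\sum_{i=1}^m J_i\,a_i^{-1/3}\,b_i^{4/3}\ } \tag{7}$$

The interaction functions are the usual ones:

$$\Gamma_j(\varphi)=\frac1T\int_0^TZ_j(t+\varphi_j)\cdot G_j\big(\gamma_1(t+\varphi_1),\dots,\gamma_N(t+\varphi_N)\big)\,dt .$$

Substituting $t-\varphi_j$ for $t$ shows that they are Lipschitz and depend only on phase differences.

**Theorem 3.2.** *Let $\nu=\sigma+\varepsilon+\delta^{2/3}$. For every $\kappa>0$ there is $c_*>0$ such that the following holds for small $\nu$. Take an adapted solution of (6) with $x_j(0)=\gamma_j(\varphi_j^0)$. With probability at least $1-\exp(-\nu^{-c_*})$, there are functions $\varphi_j$ with $\varphi_j(0)=\varphi_j^0$ such that, for all $0\le s\le t\le\exp(\nu^{-c_*})$,*

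$$|x_j(t)-\gamma_j(t+\varphi_j(t))|\le\nu^{1-\kappa}$$

*and*

$$\Big|\varphi_j(t)-\varphi_j(s)-\int_s^t\big(\sigma^{4/3}\Omega_j+\varepsilon\Gamma_j(\varphi)\big)\,dt'\Big|\le\nu^{-\kappa}\Big(\nu+\sigma\sqrt{t-s}+\nu^{3/2}(t-s)\Big). \tag{8}$$

*If $\sigma=0$, the conclusion holds for all times.*

**Corollary 3.3.**

*(a) For one oscillator with $\varepsilon=0$ and $\delta\le\sigma^{3/2}$, on the event of Theorem 3.2, the mean frequency over every interval of length at least $1/\sigma$ within the stated horizon is*

$$T^{-1}\big(1+\Omega\sigma^{4/3}+O(\sigma^{3/2-\kappa})\big).$$

*(b) Let $\varepsilon\to0$ with $\sigma^{4/3}/\varepsilon\to\chi\in[0,\infty)$ and $\delta\le\varepsilon^{1+\kappa'}$ for some $\kappa'>0$. Then $\varphi(\tau/\varepsilon)$ converges in probability, uniformly for bounded $\tau$, to the solution of*

$$\frac{d\varphi_j}{d\tau}=\chi\,\Omega_j+\Gamma_j(\varphi). \tag{9}$$

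*Suppose also that the initial phase differences lie in the basin of an asymptotically stable locked state of (9). Then, with probability tending to one, they enter any given neighborhood of that state in time $O(1/\varepsilon)$ and remain there throughout the horizon.*

*Proof.* For (a), divide (8) by $t-s$. For (b), take $\kappa$ small. The right side of (8) then tends to zero uniformly over intervals of length $R/\varepsilon$, for each fixed $R$. Gronwall's inequality compares $\varphi$ with (9) on every such interval. For the last claim, choose a small closed ball about the locked state and an $R$ such that the time-$R$ flow of (9) maps it into its interior. Then iterate the comparison. ∎

Thus unequal noise levels can destroy locking already when $\varepsilon$ is of order $\sigma^{4/3}$. Phase diffusion competes with the coupling only at the much smaller strength $\sigma^2$. Since positive widths are allowed, (9) also governs smooth systems sufficiently close to the sliding limit.

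### 3.3 Synchronization by common noise

Define

$$\boxed{\ \Lambda=\frac{\mathfrak m}{3T}\sum_{i=1}^mJ_i^2\,a_i^{2/3}\,b_i^{4/3}\ } \tag{10}$$

**Theorem 3.4.** *Consider one oscillator (6) with $\varepsilon=0$, hard walls and no crossings. Suppose that $BB^\top$ is positive definite along $\gamma$ and that some $J_i\ne0$. Let $x$ and $\tilde x$ be driven by the same Brownian motion, with $x(0)=\gamma(0)$ and $\tilde x(0)=\gamma(h)$, where $0<h<\sigma$.*

*For every $\kappa>0$ there is $c_*>0$ such that, for small $\sigma$, with probability at least $1-(h/\sigma)^{1/2}-\exp(-\sigma^{-c_*})$,*

$$\Big|\log\frac{|\tilde x(t)-x(t)|}{h}+\Lambda\sigma^{4/3}t\Big|\le C+\sigma^{2/3-\kappa}\sqrt t+\sigma^{3/2-\kappa}\,t \tag{11}$$

*for all $t\le\exp(\sigma^{-c_*})$. The constants do not depend on $h$.*

The Lyapunov exponent over this horizon is therefore $-\Lambda\sigma^{4/3}+O(\sigma^{3/2-\kappa})$. If there is only one liftoff, or if all liftoffs are related by symmetry, then

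$$\Lambda=\tfrac13\,aJ\,\Omega. \tag{12}$$

In that case the leading-order ratio of the synchronization rate to the frequency shift is determined by the noiseless system alone.

## 4 Applications to a planar model

The planar model of Wang et al. has $F(x,y)=(\alpha x-y,\ x+\alpha y)$ in the square $[-1,1]^2$, with hard walls and $0<\alpha<1$. We add isotropic noise, $B=I$.

The cycle leaves the wall $x=1$ at $(1,\alpha)$, where $n=(-1,0)$ and $a=1+\alpha^2$. It lands at $(x_L,1)$ after the time $t_f\in(0,\pi/2)$ given by

$$e^{\alpha t_f}(\sin t_f+\alpha\cos t_f)=1,\qquad x_L=e^{\alpha t_f}(\cos t_f-\alpha\sin t_f).$$

These equations imply $1-\alpha x_L=(1+\alpha^2)e^{\alpha t_f}\sin t_f$. Adding the time needed to slide to $(-\alpha,1)$ gives $T=-(4/\alpha)\log\sin t_f$. The matrix $M$ has rank one, and Assumption 2.2 holds.

At landing, $Z=(1/(\alpha x_L-1),\,0)$. Solving the adjoint equation back to liftoff gives

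$$J=\frac{e^{\alpha t_f}\cos t_f}{1-\alpha x_L}=\frac{\cot t_f}{1+\alpha^2}>0 .$$

The four liftoffs are equivalent, so

$$\Omega=\frac{4\,\mathfrak m\cot t_f}{T(1+\alpha^2)^{4/3}},\qquad \Lambda=\frac{\cot t_f}{3}\,\Omega .$$

For every $\alpha\in(0,1)$, weak noise speeds up this oscillator and synchronizes nearby copies at order $\sigma^{4/3}$. At $\alpha=0.2$ we find $t_f\approx0.794$, $\Omega\approx0.55$ and $\Lambda\approx0.18$.

## 5 Applications to stick-slip oscillators

A unit mass on a belt of speed $u>0$, subject to a random force, obeys

$$x''+\mu x'+kx=f(x'-u)+\sigma\dot W,\qquad f(0^\mp)=\pm1 .$$

Consider a cycle in $x'\le u$ with one slip phase, of duration $t_{\rm slip}$, and one stick phase, of duration $t_{\rm stick}$. Assume that $kx+\mu u>-1$ at landing. The reversal of friction at $x'=u$ is then a wall of width zero, with $n=(0,-1)$, $a=ku$ and $b=1$.

During sticking, $Z=(1/u,0)$. Hence $J=\xi(t_{\rm slip})/u$, where $\xi$ solves the linearized slip equation

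$$\xi''+\big(\mu-f'(x'-u)\big)\xi'+k\xi=0,\qquad \xi(0)=0,\quad\xi'(0)=-1 .$$

If the friction weakens linearly with slip speed, this equation has constant coefficients, and its solution is $\xi=x''/(ku)$. The acceleration just before landing is $ku\,t_{\rm stick}$, so $J=t_{\rm stick}/u$. By Corollary 3.3(a), the mean period is

$$T-\mathfrak m\,t_{\rm stick}\,k^{-1/3}(\sigma/u)^{4/3}+O(\sigma^{3/2-\kappa}).$$

For two blocks joined by a weak spring, Corollary 3.3(b) with $\sigma=0$ justifies the averaged equation used by Wang et al. on times of order $1/\varepsilon$. If only one block is noisy, their phase difference acquires the additional drift $\Omega\sigma^{4/3}$.

## 6 Discussion

The jump of the iPRC at liftoff has little effect on the form of the theory of weak coupling, but it changes the order of the response to noise. Whenever $\Omega\neq0$, a period shift proportional to $\sigma^2$ cannot be the leading behavior as $\sigma\to0$. A term of order $\sigma^2$ with a very large coefficient, as reported by Simpson and Kuske, can still dominate at moderate noise levels.

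The results have several limits. We exclude grazing and sliding along intersections of walls. Theorem 3.4 concerns nearby initial phases, hard walls and nondegenerate noise. We have not proved synchronization from arbitrary phases, or its rate for Filippov systems. We do not claim that the error exponent $3/2$ is optimal. Finally, some restriction on the time horizon is unavoidable under local hypotheses, since noise can eventually carry the system away from the cycle.

## Appendix A. Table of symbols

| Symbol | Meaning |
|---|---|
| $p_i,\ q_i$ | landing and liftoff times |
| $v_i,\ n_i,\ L_i$ | height above wall $i$, inward normal, accumulated push |
| $Y,\ M,\ Z$ | variational propagator, monodromy matrix, iPRC |
| $a_i,\ b_i,\ J_i$ | normal acceleration, normal noise level, iPRC jump at liftoff |
| $K_i$ | liftoff functional (3) |
| $\sigma,\ \varepsilon,\ \delta$ | noise amplitude, coupling strength, wall width |
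| $\rho,\ \ell$ | input size, time scale of the liftoff layer |

## Appendix B. Proof of Theorem 3.1

Put $\ell=\rho^{1/(2-H)}$ and $\beta=H(1-H)$. Then

$$\ell^2\le\rho\le\ell,\qquad \rho\ell\le\rho^{1+H}=\ell^{2+\beta}.$$

We drop the wall index and write $v(t)=v(x(t))$. Choose $c$ so that the *windows* $[p-c,q+c]$, and the intervals of radius $c$ about the crossing times, are disjoint and lie in $(2c,T-2c)$. Require also that $q-p>2c$. Decreasing $c$, we obtain $c_1>0$ such that $n\cdot F+\lambda\ge c_1$ near the orbit in each window, and

$$v(\gamma(t))\ge c_1(p-t)\ \text{ on }[p-c,p],\qquad n\cdot F(\gamma(t))\le-c_1(q-t)\ \text{ on }[p,q],$$

$$\int_q^{q+s}n\cdot F(\gamma)\,dt\ge\tfrac13as^2\qquad(|s|\le c).$$

While $|y|$ is below a fixed small constant, each wall acts only inside its window. We work until $|y|$ first reaches that constant. Steps 1 and 6 show that this never happens. Crossings are postponed to Step 6.

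**Step 1: a first bound.** Suppose $v(t)<-\delta$, and let $\theta$ be the time since $v$ last equaled $-\delta$. By (W2),

$$v(t)\ge-\delta+c_1\theta-\rho\theta^H .$$

This forces $\theta\le C\rho$, and hence $v(t)\ge-\delta-C\rho^{1+H}$. After enlarging $\delta$ to $C\rho^{1+H}$, we have $v\ge-\delta$, and $L$ increases only where $v\le\delta$. For hard walls we keep $\delta=0$.

Normalize $L$ to vanish at the start of the window, and put $\bar v=v-L$. Then

$$\Big|L(t)-\max\big(0,\max_{s\le t}(-\bar v(s))\big)\Big|\le\delta. \tag{13}$$

The lower bound follows from $L(t)\ge L(s)\ge-\delta-\bar v(s)$. For the upper bound, if $L(t)>0$, take the first $s$ with $L(s)=L(t)$. There $v(s)\le\delta$.

The push $L^0$ of the unperturbed cycle satisfies (13) with $\delta=0$. Thus $|L-L^0|\le\delta+\sup|\bar v-\bar v^0|$. Gronwall's inequality, applied successively in and between the windows, gives

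$$|y|+|L-L^0|\le C\rho. \tag{14}$$

**Step 2: an exact identity.** Let $R=F(x)-F(\gamma)-DF(\gamma)y$, so that $R=O(\rho^2)$. Off the sliding arcs,

$$d(Yy)=Y\,dw+YR\,dt+Yn\,dL .$$

On a sliding arc, $Yn=0$ and $n\cdot y=v$, so

$$d(Yy)=Y\,dw+YR\,dt+Y\,DF(\gamma)n\;v\,dt .$$

At $q$, the product $Yy$ jumps by $j\,v(q)$. Each window therefore contributes, besides $\int Y\,dw+O(\rho^2)$, the quantity

$$\int_{p-c}^pYn\,dL\;+\int_p^qY\,DF(\gamma)n\;v\,dt\;+\;\Big[j\,v(q)+\int_q^{q+c}Yn\,dL\Big]. \tag{15}$$

**Step 3: landing.** By (14), the measure $dL$ on $[p-c,p]$ is supported in $[p-C\rho,p]$ and has mass $O(\rho)$. On that interval $Yn=O(\rho)$, because $Y(p)n=0$. The first term of (15) is $O(\rho^2)$.

**Step 4: sliding.** Let $t\in(p,q]$ with $v(t)>\delta$. Let $(t-\theta,t]$ be the maximal subinterval of $(p,t]$ ending at $t$ on which $v>\delta$. There $L$ is constant, so

$$v(t)\le v(t-\theta)+C\rho\theta^H-c_1\theta\,(q-t+\theta/2).$$

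If $t-\theta=p$, then $v(p)=O(\rho)$ gives $\theta\le C\rho$. These times contribute $O(\rho^2)$ to $\int|v|$.

Otherwise $v(t-\theta)=\delta$, and so $\theta^{1-H}(q-t+\theta)\le C\rho$. This gives first $\theta\le C\ell$, and then $\theta(q-t)\le C\ell^2$. Since $\beta\le H$, we obtain

$$\theta\le C\ell\min\Big\{1,\frac{\ell}{q-t}\Big\},\qquad v(t)\le\delta+C\ell^2\Big(\frac{\ell}{q-t}\Big)^{\beta}. \tag{16}$$

Because $\beta<1$ and $v\ge-\delta$, the second term of (15) is $O(\ell^{2+\beta})$.

**Step 5: liftoff.** For $|s|\le c$ define

$$U(s)=\int_q^{q+s}n\cdot F(x)\,dt+n\cdot\big(w(q+s)-w(q)\big),\qquad \hat K=v(q)+L(q+c)-L(q).$$

Then

$$v(q+s)=\hat K+U(s)-\big(L(q+c)-L(q+s)\big).$$

Let $s^*$ be the last $s\in[-c,c]$ with $v(q+s)\le\delta$. It exists by Step 4, and $L$ is constant on $[q+s^*,q+c]$. Consequently

$$\max(-U)-\delta\ \le\ \hat K\ \le\ -U(s^*)+\delta. \tag{17}$$

Now $U(0)=0$ and $U(s)\ge as^2/3-C\rho|s|^H$. Thus $s^*$ and all maximizers of $-U$ are $O(\ell)$. The same holds for the maximizers in (3), and $\hat K$ and $K(w)$ are $O(\ell^2)$. For $|s|\le C\ell$,

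$$U(s)=\tfrac12as^2+n\cdot\big(w(q+s)-w(q)\big)+O(\rho\ell). \tag{18}$$

Hence $\hat K=K(w)+O(\rho\ell+\delta)$.

After $q$, the measure $dL$ is supported in $[q,q+C\ell]$ and has mass at most $\hat K+\delta=O(\ell^2)$. On that interval $Yn=j+O(\ell)$. The bracket in (15) is therefore

$$j\hat K+O(\ell^3)=jK(w)+O(\rho^{1+H}).$$

**Step 6: crossings.** Let $p$ now be a crossing time, and $v$ the signed distance to the hyperplane. Both fields have positive normal component, so $v(t)-v(s)\ge c_1(t-s)-C\rho$ for $s<t$ near $p$.

Let $p'$ be the first time at which either $x$ or $\gamma$ reaches the hyperplane. Until then $y=O(\rho)$, so $p-p'$ and $v(p')$ are $O(\rho)$. It follows that $v>0$ from a time $p''=p+C\rho$ onward, and that $y$ remains $O(\rho)$.

On $[p',p'']$ the input varies by $O(\rho^{1+H})$, and each field varies by $O(\rho)$. The function $v-n\cdot(w-w(p'))$ increases with slope at least $c_1$. While $v<0$, its slope is $n\cdot F^-+O(\rho)$. Thus, outside a set of times of measure $O(\rho^{1+H})$, the solution follows $F^-$ before the time

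$$p-\frac{n\cdot y(p')}{n\cdot F^-}$$

and $F^+$ after it. This gives $y(p'')=Sy(p')+O(\rho^{1+H})$. Both the change in $Yy$ and the integral $\int Y\,dw$ over $[p',p'']$ are therefore $O(\rho^{1+H})$.

**Step 7: departure to the opposite side.** For such a Filippov arc, apply Steps 1–4 up to its midpoint. There $|v|=O(\rho^{1+H})$ by Step 1 and (16). From the midpoint on, write

$$F\,dt+n\,dL=(F+n)\,dt+(-n)\,d(t-L).$$

This describes a wall of width zero with normal $-n$ and the same Jacobian. Steps 1, 2, 4 and 5 apply to it, with $\delta=C\rho^{1+H}$ covering the initial height. No term arises at the midpoint, since $Yy$ is continuous there.

Summing the contributions proves (4). Multiplying by $Z_0^\top$ gives (5). ∎

The constants are uniform when the time origin is moved within $[0,c/2]$. The bound (14) also holds for a solution started at any point of the cycle.

## Appendix C. Proof of Theorem 3.2

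Fix a small $\kappa>0$. Put $H=\frac12-\kappa$ and $\rho=C_0\nu^{1-\kappa}$, where $C_0$ is a large constant. We write $O^*(\nu^\alpha)$ for $O(\nu^{\alpha-C\kappa})$, with $C$ an absolute constant. For example, $\ell=O^*(\nu^{2/3})$ and $\rho^{1+H}=O^*(\nu^{3/2})$. Since $\kappa$ is arbitrary, bounds of this form suffice. An event is *likely* if its complement has probability at most $\exp(-\nu^{-\kappa})$.

We use a standard consequence of the time-change representation of a continuous martingale $\mathcal N$ with $d\langle\mathcal N\rangle\le b^2dt$. Outside an event of probability $Ce^{-R^2/C}$, its oscillation on a given interval of length $\theta$ is at most $Rb\sqrt\theta$, and its $H$-Hölder seminorm on $[0,2T]$ is at most $Rb$.

Define

$$f_i(s)=\sigma\,n_i\cdot B(\gamma(q_i))\big(W(q_i)-W(q_i+s)\big)-\tfrac12a_is^2,\qquad K_i^0=\max_{|s|\le c}f_i .$$

Extend each $f_i$ to $\mathbb R$ using independent Brownian increments. This changes the maximum only with probability $O(e^{-1/(C\sigma^2)})$. If $\sigma b_i>0$, measure time in units of $(\sigma b_i/a_i)^{2/3}$ and height in units of $(\sigma b_i)^{4/3}a_i^{-1/3}$. Then $f_i$ becomes the process of §2.3. Hence

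$$\mathbb EK_i^0=\mathfrak m\,a_i^{-1/3}(\sigma b_i)^{4/3}+O(\sigma^2), \tag{19}$$

which also holds when $\sigma b_i=0$.

**Lemma C.1.** *Let $x$ solve (1) over one cycle, with $x(0)=\gamma(0)+O(\rho)$. Suppose that $w$ is the sum of $\sigma\int B(x)\,dW$ and a path with Lipschitz constant $O(\nu)$. On a likely event, $w$ and $\sigma W$ have $H$-Hölder seminorm at most $\nu^{1-\kappa}$, and*

$$\sup_{|s|\le C\ell}|U_i(s)+f_i(s)|=O^*(\nu^{5/3}),\qquad K_i(w)=K_i^0+O^*(\nu^{5/3}). \tag{20}$$

*Proof.* The Hölder bounds follow from the martingale estimate. When they hold, (14) gives $B(x(t))-B(\gamma(q_i))=O(\ell)$ for $|t-q_i|\le C\ell$. Truncate this integrand at that size. On a likely event, $\sigma$ times its stochastic integral over the layer is $O^*(\sigma\ell^{3/2})$. The Lipschitz part of $w$ contributes $O(\nu\ell)$. Now use (18) and the fact that all maximizers lie in $|s|\le C\ell$. ∎

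**The recursion.** Fix one oscillator, with $\varphi^0\in[0,T)$. Define stopping times by

$$t_0=T-\varphi^0,\qquad \xi_k=x(t_k)-\gamma(0),\qquad \tau_k=Z_0\cdot\xi_k,\qquad t_{k+1}=t_k+T-\tau_k .$$

We truncate $\tau_k$ to $[-c,c]$ so that these are always defined. The truncation is inactive on the events used below.

Let $Q=M-F_0Z_0^\top$. By Assumption 2.2, $Q$ is a strict contraction in a suitable norm. Suppose that $|\xi_k|\le\rho$ and that the event of Lemma C.1 occurs in cycle $k$. Apply (4) at time $T-\tau_k$, using

$$Y(T-\tau_k)=I+O(\rho),\qquad \gamma(T-\tau_k)=\gamma(0)-\tau_kF_0+O(\rho^2).$$

The result is

$$\xi_{k+1}=Q\xi_k+\int_{t_k}^{t_{k+1}}Y(t-t_k)\,dw+\sum_ij_iK^0_{i,k}+O^*(\nu^{3/2}), \tag{21}$$

where $K^0_{i,k}$ is computed from the Brownian increments after $t_k$.

On likely events, $\xi_0$ and the integral in (21) are bounded by $C\nu^{1-\kappa}$, with $C$ independent of $C_0$. The remaining forcing terms are $o(\nu)$. For large $C_0$, induction therefore gives $|\xi_k|\le\rho$ until one of the likely events fails. If $c_*<\kappa$, a union bound excludes such a failure, for all oscillators and throughout the horizon, with the required probability.

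Put $\varphi(t)=\varphi^0$ for $t<t_0$, and $\varphi(t)=(k+1)T-t_k$ on $[t_k,t_{k+1})$. Then $\varphi$ jumps by $\tau_k$ at $t_{k+1}$. By (14), $x(t)=\gamma(t+\varphi(t))+O(\rho)$.

**The phase increments.** Every phase varies by $O(\rho)$ over one cycle. Hence

$$\varepsilon\int_{t_k}^{t_{k+1}}Z(t-t_k)\cdot G\,dt=\varepsilon\int_{t_k}^{t_{k+1}}\Gamma(\varphi)\,dt+O(\varepsilon\rho).$$

Multiply (21) by $Z_0^\top$, and use $Z_0^\top Q=0$ and (19). This gives

$$\tau_{k+1}=\int_{t_k}^{t_{k+1}}\big(\sigma^{4/3}\Omega+\varepsilon\Gamma(\varphi)\big)\,dt+\mu_k+O^*(\nu^{3/2}), \tag{22}$$

where

$$\mu_k=\sigma\int_{t_k}^{t_{k+1}}Z(t-t_k)\cdot B\,dW+\sum_iJ_i\big(K_{i,k}^0-\mathbb EK_i^0\big).$$

The $\mu_k$ are martingale differences. They are conditionally sub-Gaussian at scale $C\sigma$, because $K^0_{i,k}$ lies between $0$ and $\sigma b_i$ times a Brownian maximum over $[-c,c]$. Thus a sum of $r$ consecutive terms exceeds $\sigma\nu^{-\kappa}\sqrt r$ in absolute value with probability at most $2\exp(-\nu^{-2\kappa}/C)$.

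Take a union bound over all such sums within the horizon, and sum (22). Incomplete cycles at the two ends contribute $O(\rho)$. This proves (8). If $\sigma=0$, no event can fail, and the argument applies for all times. ∎

## Appendix D. Proof of Theorem 3.4

We keep the conventions of Appendix C, with $\nu=\sigma$ and $\delta=0$. In each cycle, the phase difference is multiplied by a random factor. Lemma D.1 gives the variance of that factor, and Lemma D.2 shows that its mean is $1+o(\sigma^{4/3})$.

First multiply $F$, $A$ and $B$ by a smooth cutoff that equals one near $\gamma$ and is supported in a thin tube. This does not affect paths that stay near $\gamma$. It yields a time-homogeneous reflected diffusion that remains in a bounded set.

For two solutions with the same noise, $\eta=\tilde x-x$ satisfies

$$\mathbb E|\eta(t)|^2\le C|\eta(0)|^2,\qquad t\le2T. \tag{23}$$

Indeed, the reflection terms in Itô's formula for $|\eta|^2$ are nonpositive while $|\eta|$ is below a fixed small constant. Gronwall's inequality applies to the process stopped at that level. By boundedness, $|\eta(t)|$ is at most a constant times its stopped value.

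**Lemma D.1.** *Let $x(0)$ and $\tilde x(0)$ be within $O(\rho)$ of $\gamma(0)$. Write $\eta_0=\eta(0)$, and let $t=T+O(\rho)$. There are fixed vectors $g_i$ with $g_i\cdot F_0=a_i$, random variables $S_i$, and a likely event $\mathcal G$ on which $S_i=O(\ell)$ and*

$$\eta(t)=M\eta_0-\sum_iS_i\,(g_i\cdot\eta_0)\,j_i+O(\rho|\eta_0|). \tag{24}$$

*Moreover,*

$$\mathbb E[S_i;\mathcal G]=O^*(\sigma^{5/6}),\qquad \mathbb E[S_iS_l;\mathcal G]=\mathbf 1_{i=l}\,\frac{2\mathfrak m}{3}\Big(\frac{\sigma b_i}{a_i}\Big)^{4/3}+O^*(\sigma^{3/2}). \tag{25}$$

*Proof.* Work on the events of Lemma C.1 for both solutions. Put

$$\mathcal N=\sigma\int\big(B(\tilde x)-B(x)\big)\,dW,\qquad \bar L=\tilde L-L .$$

The comparison in Step 1 gives, for $s\le s'\le t$,

$$|\eta(s')|+|\bar L(s')-\bar L(s)|\le C\big(|\eta(s)|+\sup|\mathcal N|\big). \tag{26}$$

Stop when $|\eta|$ reaches $2C|\eta_0|$. On a likely event, the stopped martingale is bounded by $\rho|\eta_0|$, and (26) then shows that the stopping does not occur. Hence $\eta$ and $\bar L$ are $O(|\eta_0|)$, and

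$$d\eta=DF(\gamma)\eta\,dt+d\mathcal R+n\,d\bar L,\qquad \sup|\mathcal R|=O(\rho|\eta_0|).$$

Thus Step 2 applies with $(y,v,L)$ replaced by $(\eta,\,n\cdot\eta,\,\bar L)$, and $\int Y\,d\mathcal R=O(\rho|\eta_0|)$. We estimate the terms of (15).

*Landing.* The measure $d\bar L$ is supported in an interval of length $O(\rho)$, on which $Yn$ has size and variation $O(\rho)$. Integration by parts bounds this term by $C\rho|\eta_0|$.

*Sliding.* Suppose $\tilde v>v$ at some time. At the last zero of $\tilde v$ we had $n\cdot\eta\le0$, and since then $\bar L$ has not increased. The case $v>\tilde v$ is symmetric. Therefore, after time $p+C\rho$,

$$|n\cdot\eta|\le C|\eta_0|(\theta+\rho), \tag{27}$$

where $\theta$ is the larger of the two times since last contact. By (16), the sliding term is at most $C|\eta_0|(\rho+\ell^2\log(1/\ell))=O(\rho|\eta_0|)$.

*Liftoff.* Within $C\ell$ of $q$, (27) gives $n\cdot\eta=O(\ell|\eta_0|)$. The equation for $\eta$ then shows that $\bar L$ and $\eta$ oscillate there by $O(\ell|\eta_0|)$. Integrating by parts, we may replace $Yn$ by $j$ in the last integral of (15), at a cost of $O(\ell^2|\eta_0|)$. By (17) with $\delta=0$, what remains is $j$ times

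$$\max(-\tilde U)-\max(-U).$$

This number lies between $(U-\tilde U)(s^*)$ and $(U-\tilde U)(\tilde s^*)$. By continuity, it equals

$$(U-\tilde U)(S)=-S\;n\cdot DF(\gamma(q))\,\eta(q)+O(\rho|\eta_0|)$$

for some $S$ between $s^*$ and $\tilde s^*$. In particular, every liftoff contributes $O(\ell|\eta_0|)$.

Let $\Phi_i$ be the variational propagator from $0$ to $q_i$. Repeat the calculation on $[0,q_i]$, with the adjoint solution whose value at $q_i^-$ is $P_i$. Together with (27), it gives $\eta(q_i)=\Phi_i\eta_0+O(\ell|\eta_0|)$. This proves (24), with

$$g_i=\Phi_i^\top DF(\gamma(q_i))^\top n_i .$$

Since $\Phi_iF_0=F(\gamma(q_i))$, we have $g_i\cdot F_0=a_i$.

*Moments.* We locate the maximizers by a linear tilt, a device used by Pimentel (2014). Rescale $f_i$ as in (19) to $\hat f(s)=\hat W(s)-s^2/2$, with maximizer $V_i$. The $V_i$ are independent, because the windows are disjoint. Include in $\mathcal G$ the event that extending $f_i$ beyond $[-c,c]$ does not change its maximum. By (20), at the rescaled points $s^*$ and $\tilde s^*$ the value of $\hat f$ is within $e=O^*(\sigma^{1/3})$ of its maximum.

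Let $\Psi(r)=\max_s(\hat f(s)+rs)$. For $r>0$, every $s$ with $\hat f(s)\ge\Psi(0)-e$ satisfies

$$\frac{\Psi(0)-\Psi(-r)-e}{r}\le s\le\frac{\Psi(r)-\Psi(0)+e}{r}.$$

Completing the square and using stationarity of increments gives $\mathbb E\Psi(r)=\mathfrak m+r^2/2$. The interval above therefore has mean length $r+2e/r$. It contains both $V_i$ and the rescaled $S_i$. Taking $r=\sigma^{1/6}$, we find

$$\mathbb E\big[\,|(\sigma b_i/a_i)^{-2/3}S_i-V_i|\,;\mathcal G\big]=O^*(\sigma^{1/6}).$$

Both rescaled variables are $O^*(1)$ on $\mathcal G$. Now (25) follows from symmetry, independence and (2). ∎

Choose a smooth function $\Theta$, supported away from the walls, with two properties near $\gamma(0)$: it satisfies $F\cdot\nabla\Theta=1$, and it vanishes on the hyperplane $Z_0\cdot(x-\gamma(0))=0$. Then $\nabla\Theta(\gamma(s))=Z(s)$ for $s$ near $0$. Put

$$u(t,x)=\mathbb E_x\,\Theta(x(t)).$$

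**Lemma D.2.** *For $x=\gamma(0)+O(\rho)$ and $t=T+O(\rho)$,*

$$\nabla(u-\Theta)=O^*(\sigma^{5/6}),\qquad F\cdot\nabla(u-\Theta)=O^*(\sigma^{3/2}). \tag{28}$$

*Proof.* The function $u$ is continuous, and $u(t-s,x(s))$ is a martingale. Away from the walls, and where the noise is nondegenerate, $u$ is therefore a classical solution of

$$\partial_tu=\mathcal Lu,\qquad \mathcal L=F\cdot\nabla+\sigma^2\big(A\cdot\nabla+\tfrac12BB^\top\!:\!D^2\big).$$

On $\mathcal G$ we have $\Theta(\tilde x(t))-\Theta(x(t))=Z_0\cdot\eta(t)+O(\rho|\eta_0|)$. Take expectations using (24) and (25). The contribution of $\mathcal G^c$ is negligible relative to $|\eta_0|$, by (23) and the Cauchy–Schwarz inequality. This proves the first estimate.

For the second, time homogeneity and Itô's formula give

$$\mathcal Lu(t,x)=\partial_tu(t,x)=\mathbb E_x\,\mathcal L\Theta(x(t))=1+O(\sigma^2).$$

It therefore suffices to show that $\sigma^2D^2u=O^*(\sigma^{3/2})$.

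Let $x^0(s)$ be the noiseless trajectory from $x$. For $0\le s\le c/2$ and $|z|\le1$, set

$$g(s,z)=u\big(t-s,\,x^0(s)+\sigma z\big)-\sigma Z(s)\cdot z .$$

Apply (5) with the time origin moved to $s$, and take expectations using (19) and (20). We obtain

$$g(s,z)=t-T+T\Omega\sigma^{4/3}+Z(s)\cdot\big(x^0(s)-\gamma(s)\big)+O^*(\sigma^{3/2}).$$

The scalar product is constant in $s$ up to $O(\rho^2)$. So $g$ has oscillation $O^*(\sigma^{3/2})$.

Put $\mathbf b=\sigma^{-1}\big(F(x^0+\sigma z)-F(x^0)\big)+\sigma A$. The backward equation becomes

$$\partial_sg+\mathbf b\cdot\nabla_zg+\tfrac12BB^\top\!:\!D_z^2g=-\sigma Z\cdot\big(\mathbf b-DF(\gamma)z\big).$$

The coefficients are bounded in $C^1$ and uniformly elliptic, independently of $\sigma$. The right side is $O(\sigma\rho)$ in $C^1$. The interior Schauder estimate (Friedman, 1964) bounds $|D_z^2g(0,0)|$ by a constant times the sum of the oscillation of $g$ and the $C^1$ norm of the right side. Since $D_z^2g(0,0)=\sigma^2D^2u(t,x)$, the lemma follows. ∎

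**Iteration.** Use the times $t_k$ of Appendix C for the solution $x$, now with $t_0=0$. Put

$$\eta_k=\eta(t_k),\qquad \psi_k=\Theta(\tilde x(t_k))-\Theta(x(t_k)),\qquad X_k=\psi_{k+1}/\psi_k-1 .$$

Thus $\psi_0=h$. Let $\mathcal G_k$ be the event of Lemma D.1 for cycle $k$. It depends on the path up to $t_{k+1}$ and on the independent extensions of the $f_i$, which we add to the filtration at that time. Stop when some $\mathcal G_k$ fails or when $\psi_k>\sigma$.

Let $\zeta_k=\eta_k-(Z_0\cdot\eta_k)F_0$. By (24),

$$\zeta_{k+1}=Q\zeta_k+O(\ell|\eta_k|),\qquad Z_0\cdot\eta_{k+1}=Z_0\cdot\eta_k+O(\ell|\eta_k|).$$

Since $Q$ is a contraction and $\zeta_0=O(h^2)$, induction gives $|\zeta_k|\le C\ell\,Z_0\cdot\eta_k$. Also $\psi_k=Z_0\cdot\eta_k+O(\rho|\eta_k|)$. Hence, before stopping,

$$\psi_k>0,\qquad \eta_k=\psi_k\big(F_0+O(\ell)\big). \tag{29}$$

In particular, both solutions start each cycle within $O(\rho)$ of $\gamma(0)$, so the lemmas continue to apply.

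Write $\mathbb E_k$ for conditional expectation at $t_k$. On $\mathcal G_k$, equations (24) and (29) give $X_k=-\sum_iJ_ia_iS_i+O(\rho)$. So $X_k=O(\ell)$ there, and by (25) and (10),

$$\mathbb E_k[X_k^2;\mathcal G_k]=2T\Lambda\sigma^{4/3}+O^*(\sigma^{3/2}). \tag{30}$$

The duration $t=t_{k+1}-t_k$ is known at time $t_k$. The strong Markov property therefore gives

$$\mathbb E_k[\psi_{k+1}-\psi_k]=\int_0^1\nabla(u-\Theta)\big(t,\,x(t_k)+r\eta_k\big)\cdot\eta_k\,dr .$$

Along this segment, $\eta_k=\psi_k(F+O(\ell))$. By (28), the integral is $\psi_k\,O^*(\sigma^{3/2})$, since $\frac56+\frac23=\frac32$. Discarding $\mathcal G_k^c$ by means of (23), we obtain

$$\mathbb E_k[X_k;\mathcal G_k]=O^*(\sigma^{3/2}). \tag{31}$$

Taylor's formula, (30), (31) and $\Lambda>0$ now yield, for small $\sigma$,

$$\mathbb E_k[(1+X_k)^{1/2};\mathcal G_k]\le1,\qquad \mathbb E_k[\log(1+X_k);\mathcal G_k]=-T\Lambda\sigma^{4/3}+O^*(\sigma^{3/2}).$$

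By the first relation, the stopped process $\psi_k^{1/2}$, set to zero after a failure, is a nonnegative supermartingale. It exceeds $\sigma^{1/2}$ with probability at most $(h/\sigma)^{1/2}$. Failures within the horizon are excluded by a union bound, as in Appendix C.

Apply Azuma's inequality to the centered, stopped increments $\mathbf 1_{\mathcal G_k}\log(1+X_k)$, which are $O(\ell)$. With the required probability, for all $k$ within the horizon,

$$\log(\psi_k/h)=-kT\Lambda\sigma^{4/3}+k\,O^*(\sigma^{3/2})+\sqrt k\,O^*(\sigma^{2/3}).$$

Finally, $t_k=kT(1+O(\rho))$. For $t\in[t_k,t_{k+1}]$, apply (26) from $t_k$ to $t$ and from $t$ to $t_{k+1}$. Together with (29), this shows that $|\eta(t)|$ is comparable to $\psi_k$, which proves (11). ∎
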